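\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TAP}{\operatorname{TAP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tS}{\tilde S}

\begin{document}

\title{The generalized TAP correction via chaos on slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Panchenko and Subag that identifies the generalized TAP correction of the mixed $p$-spin model with Ising spins, uniformly over the cube and with an arbitrary exponential rate. We replace the band around a magnetization by a slice on which finitely many block magnetizations are fixed. Permutations act transitively on the slice, so an elementary argument of Chatterjee yields chaos in disorder, and chaos produces orthogonal replicas at no cost in free energy. No optimal external field has to be found, and no property of a minimizer of a Parisi functional is used.
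\end{abstract}

\maketitle

\section{Introduction}

How much of the free energy of a spin glass is carried by the configurations that surround a given point $m$ of the cube $[-1,1]^N$? Thouless, Anderson and Palmer \cite{TAP} proposed that, when $m$ is the magnetization of a pure state, the answer is the energy at $m$ plus an explicit correction. A rigorous representation of the free energy of this type was obtained in \cite{CP}. For spherical models, Subag \cite{Subag} found a definition of the correction that makes sense at every $m$: take many replicas in a narrow band around $m$, require them to point in nearly orthogonal directions as seen from $m$, and compute the free energy per replica. For Ising spins, Chen, Panchenko and Subag \cite{CPS} proved that this quantity is close, for all $m$ at once, to a deterministic functional of the empirical measure of $m$, given by a Parisi-type formula. Their theorem is the basis of the generalized TAP representation \cite{CPS,CPS2}, and the functional is the subject of recent work on large deviations \cite{Bou,Pei}. The purpose of this paper is to give a simpler proof of the theorem.

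The main difficulty is to show that orthogonality is free. In \cite{CPS}, this is done by establishing a Parisi formula on the band with site-dependent external fields, and then tuning the fields so that zero belongs to the support of the Parisi measure. The right field depends on that measure and blows up as $|m_i|\to1$. Its construction and analysis rest on strict convexity and on first and second order optimality conditions. An approximation by generic models then converts the information about the support into orthogonal replicas. We are not aware of another proof.

We replace all of these steps by a symmetry argument. Group the coordinates into blocks on which $m$ is almost constant, and fix the magnetization of each block exactly. On the resulting \emph{slice}, permutations within blocks act transitively and preserve the law of the Hamiltonian. Once the linear part of the Hamiltonian is removed, this is all that is needed to run Chatterjee's proof of chaos in disorder \cite{Cha}. Samples from slightly different copies of the disorder are therefore orthogonal, and they serve as the replicas. What is left is the free energy of a single replica on the slice. Since the self-overlap there is exactly constant, the usual proof of the Parisi formula applies with no extra error terms, and the Legendre transform in the answer comes from one application of It\^o's formula.

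Let us indicate what is borrowed. The use of orthogonality to improve concentration and beat a union bound is due to \cite{Subag} and is also used in \cite{CPS}. Section \ref{secChaos} adapts Chatterjee's proofs of chaos and of multiple valleys for the Sherrington-Kirkpatrick model \cite{Cha}, with a differential inequality in the style of Lata\l a's argument \cite[Section 1.4]{TalBook}. Section \ref{secParisi} follows Guerra \cite{Guerra}, Aizenman, Sims and Starr \cite{ASS}, and Panchenko \cite{PanMixed,PanBook}. Free energies at prescribed magnetization appear, for other purposes, in \cite{PanPotts,CI,BM}, and our use of a block of cavity coordinates is as in \cite{PanPotts}. The new point is that passing to slices makes the orthogonality of replicas a consequence of symmetry.

No result of \cite{CPS} and no Parisi formula is quoted below. Besides standard facts about Gaussian processes, the Parisi PDE and the Ruelle cascades, we use only the structure theorem for arrays satisfying the Ghirlanda-Guerra identities (Theorem \ref{thmGG}), which \cite{CPS} also uses. Some input of this depth is to be expected, since the case $m=0$ of the main theorem contains the lower bound in the Parisi formula \cite{TalParisi,PanMixed} without external field.

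\section{Main results}

\subsection{The model.}
Let $\Sigma_N=\{-1,1\}^N$, and write $R(x,y)=x\cdot y/d$ for $x,y\in\R^d$. Given $(\beta_p)_{p\ge1}$ with $\sum_p2^p\beta_p^2<\infty$ and i.i.d.\ standard Gaussian variables $g_{i_1,\ldots,i_p}$, let
\[
H_N(x)=\sum_{p\ge1}\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\le N}g_{i_1,\ldots,i_p}x_{i_1}\cdots x_{i_p},\qquad x\in[-1,1]^N.
\]
Then $\E H_N(x)H_N(y)=N\xi(R(x,y))$ with $\xi(s)=\sum_p\beta_p^2s^p$. For $m\in[-1,1]^N$, let $B_n(m,\eps,\delta)$ be the set of $(\sigma^1,\ldots,\sigma^n)\in\Sigma_N^n$ such that
\[
|R(\sigma^\ell,m)-R(m,m)|<\eps,\qquad |R(\sigma^\ell,\sigma^{\ell'})-R(m,m)|<\delta\qquad\text{for all $\ell$ and all $\ell'\ne\ell$}.
\]
The object of study is
\[
\TAP_{N,n}(m,\eps,\delta)=\frac1{nN}\log\sum_{B_n(m,\eps,\delta)}\exp\sum_{\ell\le n}\bigl(H_N(\sigma^\ell)-H_N(m)\bigr).
\]

\subsection{Generalized TAP correction.}
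For a probability measure $\zeta$ on $[0,1]$, write $\zeta(t)=\zeta([0,t])$ and let $\Phi_\zeta$ solve the Parisi PDE
\begin{equation}\label{eqPDE}
\partial_t\Phi=-\frac{\xi''(t)}2\bigl(\Delta\Phi+\zeta(t)\|\nabla\Phi\|^2\bigr)
\end{equation}
on $[0,1]\times\R$ with $\Phi_\zeta(1,x)=\log2\cosh x$. We will also use \eqref{eqPDE} in higher dimensions. Set
\[
\Lambda_\zeta(q,a)=\inf_{x\in\R}\bigl(\Phi_\zeta(q,x)-ax\bigr),\qquad a\in[-1,1].
\]
For a probability measure $\mu$ on $[-1,1]$ with $q=\int a^2\,d\mu(a)$, define
\[
\TAP(\mu,\zeta)=\int\Lambda_\zeta(q,a)\,d\mu(a)-\frac12\int_q^1s\xi''(s)\zeta(s)\,ds,\qquad \TAP(\mu)=\inf_\zeta\TAP(\mu,\zeta).
\]
Finally, let $\mu_m=N^{-1}\sum_{i\le N}\delta_{m_i}$. The first assertion below is \cite[Theorem 1]{CPS}.

\begin{thm}[Generalized TAP correction]\label{thmMain}
For any $c,t>0$ there is $\kappa>0$ such that, whenever $\eps,\delta,1/n\in(0,\kappa]$, for all large $N$,
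\begin{equation}\label{eqMain}
\p\Bigl(\forall m\in[-1,1]^N:\ \bigl|\TAP_{N,n}(m,\eps,\delta)-\TAP(\mu_m)\bigr|<t\Bigr)>1-e^{-cN}.
\end{equation}
Moreover, the same statement for the one-sided inequality $\TAP_{N,n}(m,\eps,\delta)>\TAP(\mu_m)-t$ holds for arbitrary $\eps,\delta>0$ and $n\ge1$.
\end{thm}

\section{General outline and further results}

\subsection{Slices.}
Fix an integer $K\ge6$ and a vector $a=(a_1,\ldots,a_K)$ with entries in $\{k/K:k\in\mathbb Z,\ |k|<K\}$. Put
\[
\mu_a=\frac1K\sum_{j\le K}\delta_{a_j},\qquad q=\frac1K\sum_{j\le K}a_j^2,\qquad\rho=1-q>0,\qquad \NN=\{2K^2,4K^2,\ldots\}.
\]
For $M\in\NN$, split $\{1,\ldots,M\}$ into its residue classes $I_1,\ldots,I_K$ modulo $K$, called blocks, each of size $L=M/K$. Let $\bar m\in\R^M$ be equal to $a_j$ on $I_j$. The slice and the centered slice are
\[
S_M=\Bigl\{\sigma\in\Sigma_M:\sum_{i\in I_j}\sigma_i=La_j\text{ for all }j\Bigr\},\qquad\tS_M=S_M-\bar m.
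\]
They are not empty, because $L(1+a_j)/2$ is an integer. Each $\tau\in\tS_M$ sums to zero on every block, so $\tau\cdot\bar m=0$ and $R(\tau,\tau)=\rho$. Also, $\tS_N\times\tS_M\subseteq\tS_{N+M}$ for $N,M\in\NN$.

The function
\[
f(s)=\xi(q+s)-\xi(q)-\xi'(q)s,\qquad|s|\le\rho,
\]
is a power series with nonnegative coefficients, and $|f(s)|\le\xi''(1)s^2/2$. Let $X_M$ be the centered Gaussian process on $\tS_M$ with covariance $Mf(R(\tau,\tau'))$, and let
\[
F_M=\frac1M\E\log\sum_{\tau\in\tS_M}e^{X_M(\tau)}.
\]
Theorem \ref{thmMain} will follow from the next three statements. Sizes of slices always range over $\NN$.

\begin{prop}[Orthogonality is free]\label{propFree}
Fix $n\ge2$ and $\delta>0$. Let $O_M$ be the set of $(\tau^1,\ldots,\tau^n)\in\tS_M^n$ with $|R(\tau^\ell,\tau^{\ell'})|\le\delta$ for all $\ell\ne\ell'$. Then $O_M\neq\emptyset$ for large $M$ and, as $M\to\infty$,
\[
\frac1{nM}\E\log\sum_{O_M}\exp\sum_{\ell\le n}X_M(\tau^\ell)\ge F_M-o(1).
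\]
\end{prop}

\begin{prop}[Parisi formula on the slice]\label{propParisi}
We have $\lim_{M\to\infty}F_M=\TAP(\mu_a)$.
\end{prop}

\begin{lem}\label{lemCont}
The functional $\TAP(\mu)$ is uniformly continuous for the $1$-Wasserstein distance $d_1$.
\end{lem}

\subsection{Gaussian tools.}
For a centered Gaussian process $Y$ of bounded variance on a countable set with summable positive weights $w$, write $\LL(Y)=\log\sum we^Y$. We will use three standard facts.
\begin{enumerate}
\item[(G1)] If $Y$ has variance at most $v$, then $\p(|\LL(Y)-\E\LL(Y)|\ge s)\le2e^{-s^2/(4v)}$.
\item[(G2)] If the covariances of $Y$ and $Y'$ differ by at most $b$ everywhere, then $|\E\LL(Y)-\E\LL(Y')|\le b$.
\item[(G3)] If $Y'$ is independent of $Y$ and has variance at most $v$, then $0\le\E\LL(Y+Y')-\E\LL(Y)\le v/2$.
\end{enumerate}
The first is \cite[Theorem 1.2]{PanBook}, the second follows by differentiating $\E\LL(\sqrt tY+\sqrt{1-t}Y')$ for independent versions, and the third is Jensen's inequality. The letter $C$ denotes constants depending only on $\xi$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the size of the system tending to infinity with all other parameters fixed.

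In Section \ref{secUnif} we deduce Theorem \ref{thmMain} from the three statements above. Proposition \ref{propFree} is proved in Section \ref{secChaos} and Proposition \ref{propParisi} in Section \ref{secParisi}. Section \ref{secAn} contains the proofs of Lemma \ref{lemCont} and of one estimate on the Parisi PDE used in Section \ref{secParisi}.

\section{Uniform TAP correction}\label{secUnif}

Given $K$ and $N$, let $M$ be the largest element of $\NN$ not exceeding $N$, and let $L=M/K$. A \emph{frame} is a vector $a$ as above together with disjoint sets $J_1,\ldots,J_K\subseteq\{1,\ldots,N\}$ of size $L$. For large $N$, there are at most $(2K)^K(K+1)^N\le(2K)^N$ frames. Given a frame, let $\hat m\in\R^N$ be equal to $a_j$ on $J_j$ and to $1$ on the remaining $N-M<2K^2$ coordinates. Let $\hat S$ be the set of $\sigma\in\Sigma_N$ that have sum $La_j$ on each $J_j$ and are equal to $1$ elsewhere. We identify $\hat S-\hat m$ with $\tS_M$, and write $\tau=\sigma-\hat m$.

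For large $N$, every $m\in[-1,1]^N$ has a frame such that
\begin{equation}\label{eqFrame}
\|m-\hat m\|_1\le4N/K,\qquad d_1(\mu_m,\mu_a)\le5/K.
\end{equation}
Indeed, sort the coordinates of $m$, let $J_1,\ldots,J_K$ be consecutive runs in this order, and take $a_j$ within $1/K$ of a coordinate in $J_j$. The oscillations of $m$ over the runs add up to at most $2$, so $\|m-\hat m\|_1\le3L+4K^2$. Moreover, $d_1(\mu_{\hat m},\mu_a)\le4K^2/N$.

For each frame, define two subsets of $\hat S^n$,
\[
A_n^-=\Bigl\{\max_{\ell\ne\ell'}|\tau^\ell\cdot\tau^{\ell'}|\le\frac NK\Bigr\},\qquad
A_n^+=\Bigl\{\frac1{n^2}\sum_{\ell,\ell'\le n}|\tau^\ell\cdot\tau^{\ell'}|\le\frac{41N}K\Bigr\},
\]
so that $A_n^-\subseteq A_n^+$ when $n\ge K$, and let
\[
T_n^\pm=\frac1{nN}\log\sum_{A_n^\pm}\exp\sum_{\ell\le n}\bigl(H_N(\sigma^\ell)-H_N(\hat m)\bigr).
\]

\begin{lem}\label{lemFrames}
Given $c,t>0$, the following holds for all large enough $K$. For any $n\ge K$ and all large $N$, with probability at least $1-e^{-2cN}$, every frame satisfies $|T_n^\pm-\TAP(\mu_a)|\le t$.
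\end{lem}

\begin{proof}
Let $\hat q=R(\hat m,\hat m)=q+O(1/N)$. Since $R(\sigma,\hat m)=\hat q$ on $\hat S$, the covariance of $H_N(\sigma)-H_N(\hat m)$ on $\hat S$ equals
\begin{equation}\label{eqCov}
N\bigl(\xi(\hat q+\tau\cdot\tau'/N)-\xi(\hat q)\bigr)=Mf(\tau\cdot\tau'/M)+\xi'(q)\,\tau\cdot\tau'+O(1).
\end{equation}
By (G2), with an independent standard Gaussian vector $g\in\R^M$,
\[
\E T_n^\pm=\frac1{nN}\E\log\sum_{A_n^\pm}\exp\sum_{\ell\le n}\Bigl(X_M(\tau^\ell)+\sqrt{\xi'(q)}\,g\cdot\tau^\ell\Bigr)+o(1).
\]
On $A_n^+$ we have $|g\cdot\sum_\ell\tau^\ell|\le n\|g\|\sqrt{41N/K}$. Using this and then enlarging $A_n^+$ to $\hat S^n$ gives $\E T_n^+\le F_M+C/\sqrt K+o(1)$. By (G3) and Proposition \ref{propFree} with $\delta=1/K$, the set $A_n^-$ is not empty and $\E T_n^-\ge F_M-o(1)$. These expectations depend on the frame only through $a$, which takes finitely many values. Since $T_n^-\le T_n^+$, Proposition \ref{propParisi} shows that, uniformly over frames,
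\[
|\E T_n^\pm-\TAP(\mu_a)|\le C/\sqrt K+o(1).
\]
The left side of \eqref{eqCov} is at most $\xi'(1)|\tau\cdot\tau'|$ in absolute value, so the exponent in the definition of $T_n^\pm$ has variance at most $Cn^2N/K$. By (G1), $\p(|T_n^\pm-\E T_n^\pm|\ge t/2)\le2e^{-NKt^2/C}$. For large $K$, this beats the union bound over $(2K)^N$ frames.
\end{proof}

We also need the usual bound on the gradient of $H_N$. On the set $\|x\|\le\sqrt N$, $\|w\|\le1$, the Gaussian process $w\cdot\nabla H_N(x)$ has variance at most $C$, and its increments have variance at most $C(\|w-w'\|^2+\|x-x'\|^2/N)$, because $\sum_pp^4\beta_p^2<\infty$. By the Sudakov-Fernique inequality, its supremum has mean at most $C\sqrt N$. By the Borell-TIS inequality, there is therefore $\Gamma=\Gamma(c,\xi)$ such that, with probability at least $1-e^{-2cN}$,
\begin{equation}\label{eqLip}
|H_N(x)-H_N(y)|\le\Gamma\sqrt{N\|x-y\|_1}\qquad\text{for all }x,y\in[-1,1]^N.
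\end{equation}
Here we used that $\|x-y\|^2\le2\|x-y\|_1$ on the cube.

Now fix $c,t>0$. Call $K$ \emph{large} if Lemma \ref{lemFrames} applies with $t/3$ in place of $t$, if $5\Gamma/\sqrt K+3K^{-1}\log K<t/3$, and if $d_1(\mu,\mu')\le5/K$ implies $|\TAP(\mu)-\TAP(\mu')|<t/3$. By Lemmas \ref{lemCont} and \ref{lemFrames}, all but finitely many $K$ are large. In each of the next two subsections, we work on the event where \eqref{eqLip} and the conclusion of Lemma \ref{lemFrames} hold, take an arbitrary $m$, and choose its frame as in \eqref{eqFrame}. The exceptional events have total probability at most $4e^{-2cN}$, which is less than $e^{-cN}$ for large $N$.

\subsection{Proof of the upper bound of \eqref{eqMain}}
Fix a large $K$, let $\kappa=K^{-4}/7$, and suppose that $\eps,\delta,1/n\le\kappa$. For $(\sigma^\ell)\in B_n(m,\eps,\delta)$,
\begin{equation}\label{eqSpread}
\frac1{n^2}\sum_{\ell,\ell'\le n}|R(\sigma^\ell-m,\sigma^{\ell'}-m)|\le\frac4n+\delta+2\eps\le K^{-4}.
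\end{equation}
Hence $\|n^{-1}\sum_\ell\pm(\sigma^\ell-m)\|\le\sqrt N/K^2$ for every choice of signs, and the Cauchy-Schwarz inequality gives
\[
\frac1n\sum_{\ell\le n}\Bigl|\sum_{i\in J_j}(\sigma_i^\ell-m_i)\Bigr|\le\frac N{K^2}\qquad\text{for each }j.
\]
Let $\pi(\sigma)$ be a point of $\hat S$ closest to $\sigma$. Flipping spins block by block, we see that $\|\sigma-\pi(\sigma)\|_1\le\sum_j|\sum_{i\in J_j}(\sigma_i-\hat m_i)|+4K^2$. Together with \eqref{eqFrame}, this yields, for large $N$,
\begin{equation}\label{eqProj}
\frac1n\sum_{\ell\le n}\|\sigma^\ell-\pi(\sigma^\ell)\|_1\le\frac{6N}K.
\end{equation}
The vectors $\pi(\sigma^\ell)-\hat m$ and $\sigma^\ell-m$ have coordinates in $[-2,2]$, and their $\ell^1$ distance is at most $10N/K$ on average over $\ell$. Replacing the latter by the former thus changes the left side of \eqref{eqSpread} by at most $40/K$, so $(\pi(\sigma^\ell))_{\ell\le n}\in A_n^+$.

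By \eqref{eqProj}, the map $(\sigma^\ell)\mapsto(\pi(\sigma^\ell))$ flips at most $3nN/K$ of the $nN$ spins, so each point has at most $(eK/3)^{3nN/K}\le K^{3nN/K}$ preimages in $B_n(m,\eps,\delta)$. By \eqref{eqFrame}, \eqref{eqLip}, \eqref{eqProj} and concavity of the square root, applying this map and replacing $m$ by $\hat m$ changes the exponent by at most $5\Gamma nN/\sqrt K$. Therefore,
\[
\TAP_{N,n}(m,\eps,\delta)\le T_n^++\frac{5\Gamma}{\sqrt K}+\frac{3\log K}K<\TAP(\mu_m)+t.\tag*{\qed}
\]

\subsection{Proof of the lower bound of \eqref{eqMain}}
Let $\eps,\delta>0$ and $n\ge1$ be arbitrary, and fix a large $K$ with $12/K<\min(\eps,\delta)$. We use Lemma \ref{lemFrames} with $nK$ replicas. By \eqref{eqFrame}, $|R(m,m)-\hat q|\le8/K$ and $|R(\sigma,m)-\hat q|\le4/K$ for $\sigma\in\hat S$. Since $R(\sigma^\ell,\sigma^{\ell'})=\hat q+\tau^\ell\cdot\tau^{\ell'}/N$ on $\hat S$, we get
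\[
A_{nK}^-\subseteq B_{nK}(m,\eps,\delta)\subseteq B_n(m,\eps,\delta)^K.
\]
Using \eqref{eqLip} to compare $H_N(m)$ with $H_N(\hat m)$, we conclude that
\[
\TAP_{N,n}(m,\eps,\delta)\ge T_{nK}^--\frac{2\Gamma}{\sqrt K}>\TAP(\mu_m)-t.\tag*{\qed}
\]

\section{Orthogonal directions from chaos in disorder}\label{secChaos}

For $t\in[0,1]$, let $X^1,X^2$ be jointly Gaussian copies of $X_M$ with $\E X^1(\tau)X^2(\omega)=tMf(R(\tau,\omega))$. Let $\la\cdot\ra_t$ be the average over independent samples $\tau,\tau'$ from the Gibbs measure of $X^1$ on $\tS_M$ and $\omega,\omega'$ from that of $X^2$.

\begin{lem}[Chaos on the slice]\label{lemChaos}
For every $t<1$, we have $\psi_M(t):=\E\la R(\tau,\omega)^2\ra_t\to0$ as $M\to\infty$.
\end{lem}

\begin{proof}
For $\lambda\ge0$, let $\phi(t,\lambda)=\E\la e^{\lambda MR(\tau,\omega)^2}\ra_t$. We start at $t=0$. Permutations within blocks act transitively on $\tS_M$ and preserve the law of $X_M$, so $\tau$ and $\omega$ are independent and uniform under $\E\la\cdot\ra_0$. For fixed $\omega=\sigma-\bar m$, we have $\tau\cdot\omega=2\sum_{i:\sigma_i=1}\tau_i$. In each block, this is a sum over a sample without replacement from a centered population contained in an interval of length $2$. Hoeffding's inequality for such samples \cite[Section 6]{Hoe} gives $\E\la e^{b\,\tau\cdot\omega}\ra_0\le e^{2b^2M}$ for all $b\in\R$. Taking $b=g/\sqrt{8M}$ with $g$ standard Gaussian and averaging over $g$, we get $\phi(0,1/16)\le\E e^{g^2/4}=\sqrt2$.

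Next, Gaussian integration by parts gives
\[
\partial_t\phi=M\,\E\Bigl\la e^{\lambda MR(\tau,\omega)^2}\Bigl(f(R(\tau,\omega))-f(R(\tau,\omega'))-f(R(\tau',\omega))+f(R(\tau',\omega'))\Bigr)\Bigr\ra_t.
\]
The four overlaps have the same law under $\E\la\cdot\ra_t$, and $|f(s)|\le\xi''(1)s^2/2$. Expanding the exponential and applying H\"older's inequality to each term, we obtain $\partial_t\phi\le2\xi''(1)\partial_\lambda\phi$. Thus $\phi(t,1/16-2\xi''(1)t)$ is nonincreasing in $t$ as long as its second argument is nonnegative. For $t_0=(2+64\xi''(1))^{-1}$, it follows that $\phi(t_0,1/32)\le\sqrt2$, and hence $\psi_M(t_0)\le32\sqrt2/M$.

Finally, $\psi_M(t)=M^{-2}\sum_{i,j}\E[\la\tau_i\tau_j\ra_t\la\omega_i\omega_j\ra_t]$. In each term, one and the same function is evaluated at two $t$-correlated Gaussian vectors. By the Hermite expansion, $\psi_M$ is a power series in $t$ with nonnegative coefficients, whose sum is $\psi_M(1)\le1$. In particular, $\psi_M$ is nondecreasing. For $t_0\le t<1$, splitting the series at degree $k$ gives $\psi_M(t)\le(t/t_0)^k\psi_M(t_0)+t^k$. Let $M\to\infty$ and then $k\to\infty$.
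\end{proof}

\begin{proof}[Proof of Proposition \ref{propFree}]
Fix $t<1$ and let $X^\ell=\sqrt tX_M+\sqrt{1-t}\,Y^\ell$ for $\ell\le n$, where the $Y^\ell$ are independent copies of $X_M$. Let $G$ be the product of the Gibbs measures of $X^1,\ldots,X^n$. By Lemma \ref{lemChaos}, $\E G(O_M^c)\le n^2\psi_M(t)/\delta^2\to0$. So $O_M\ne\emptyset$ for large $M$ and, with probability tending to one,
\[
\log\sum_{O_M}\exp\sum_{\ell\le n}X^\ell(\tau^\ell)\ge\sum_{\ell\le n}\log\sum_{\tau\in\tS_M}e^{X^\ell(\tau)}-\log2.
\]
By (G1), both sides have fluctuations of order at most $\sqrt M$, so the expectation of the left side is at least $nMF_M-O(\sqrt M)$. By (G3), deleting the $Y^\ell$ lowers this expectation by at most $n(1-t)Mf(\rho)/2$. Again by (G3), replacing $\sqrt tX_M$ by $X_M$ does not lower it. Divide by $nM$, and let $M\to\infty$ and then $t\uparrow1$.
\end{proof}

\section{Proof of the Parisi formula on the slice}\label{secParisi}

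Throughout this section, $K$ and $a$ are fixed and $N,M\in\NN$.

\subsection{Ruelle probability cascades, and the Ghirlanda-Guerra identities.}
Consider a countable set with a positive semidefinite kernel $Q$ such that $Q(\alpha,\alpha)=\rho$, and a random probability measure $G$ on this set, with average $\la\cdot\ra$. Its \emph{overlap array} is $(Q(\alpha^\ell,\alpha^{\ell'}))_{\ell,\ell'\ge1}$, where the $\alpha^\ell$ are i.i.d.\ samples from $G$. Let $\theta(s)=sf'(s)-f(s)$. Let $y$ and the coordinates of $z=(z_i)_{i\le M}$ be independent centered Gaussian processes, independent of $G$, with covariances $\theta(Q)$ and $f'(Q)$ respectively. Define
\begin{equation}\label{eqPM}
\PP_M(G)=\frac1M\E\log\Bigl\la\sum_{\epsilon\in\tS_M}e^{z(\alpha)\cdot\epsilon}\Bigr\ra-\frac1M\E\log\bigl\la e^{\sqrt My(\alpha)}\bigr\ra.
\end{equation}

For fixed $M$, this is a bounded and uniformly approximable function of the law of the overlap array, in the following sense (compare \cite[Theorem 1.3]{PanBook}). Let $U(\alpha)$ be either of the two integrands and let $U_n=n^{-1}\sum_{\ell\le n}U(\alpha^\ell)$. The moments $\E U(\alpha)^{\pm2}$ are bounded by a constant $C_M$ that does not depend on $G$. From $|\log u-\log u'|\le|u-u'|(1/u+1/u')$ and the Cauchy-Schwarz and Jensen inequalities,
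\[
\E\bigl\la|\log U_n-\log\la U\ra|\bigr\ra\le2C_M/\sqrt n.
\]
The Gaussian expectation of $\log U_n$ is a continuous function of $(Q(\alpha^\ell,\alpha^{\ell'}))_{\ell,\ell'\le n}$. Consequently, \emph{if the overlap arrays of a sequence of measures converge in law, then $\PP_M$ converges along this sequence, to a limit determined by the limiting law.}

Let $\DD$ be the set of probability measures $\zeta$ whose support is a finite set $q=q_0<\cdots<q_r=1$. To $\zeta\in\DD$ we associate the Ruelle probability cascade $(v_\alpha)_{\alpha\in\mathbb N^r}$ with parameters $\zeta(q_0)<\cdots<\zeta(q_{r-1})$, see \cite[Section 2.3]{PanBook}, and the kernel $Q(\alpha,\alpha')=q_k-q$, where $k$ is the length of the common initial segment of $\alpha$ and $\alpha'$. Write $\PP_M(\zeta)$ for the corresponding value of \eqref{eqPM}. The next lemma is proved in Section \ref{secAn}.

\begin{lem}\label{lemEns}
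For all $\zeta\in\DD$ and $M=KL\in\NN$,
\[
0\le\TAP(\mu_a,\zeta)-\PP_M(\zeta)\le\frac{2\xi'(1)+\log(L+1)}{\sqrt L}.
\]
Moreover, $\inf_{\zeta\in\DD}\TAP(\mu_a,\zeta)=\TAP(\mu_a)$.
\end{lem}

The following result combines Talagrand's positivity principle with Panchenko's ultrametricity theorem \cite{PanUltra}; see \cite[Theorems 2.13--2.17 and Section 3.6]{PanBook}.

\begin{thm}\label{thmGG}
Let $(R_{\ell,\ell'})_{\ell,\ell'\ge1}$ be a random symmetric positive semidefinite array with $R_{\ell,\ell}=\rho$, whose law is invariant under finite permutations of the indices. Suppose that, for all $n\ge2$, $p\ge1$ and bounded measurable functions $F$ of $(R_{\ell,\ell'})_{\ell,\ell'\le n}$,
\begin{equation}\label{eqGG}
n\,\E FR_{1,n+1}^p=\E F\,\E R_{1,2}^p+\sum_{\ell=2}^n\E FR_{1,\ell}^p.
\end{equation}
Then $R_{1,2}\ge0$ almost surely, and the array is a limit in law of overlap arrays of cascades with $\zeta\in\DD$.
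\end{thm}

The identities \eqref{eqGG} are enforced by the standard perturbation \cite[Section 3.2]{PanBook}. We include the argument, since our configuration space is not the cube. Let $g_p$, $p\ge1$, be independent centered Gaussian processes on $\tS_N$ with covariances $(R(\tau,\tau')/\rho)^p$, and let
\[
V_N(\tau)=N^{1/3}\sum_{p\ge1}2^{-p}x_pg_p(\tau).
\]
Here the $x_p$ are i.i.d.\ uniform on $[1,2]$. We write $\E_x$ for the average over them, and $\E$ does not include it. By (G3), adding $V_N$ changes an expected log-partition function by $O(N^{2/3})$.

\begin{lem}\label{lemPert}
For each $N$, consider a countable set with nonrandom summable positive weights $w$, a map $\tau$ from this set to $\tS_N$, and a centered Gaussian process $Y$ on it, independent of $V_N$, with variance $O(N)$. Let $\la\cdot\ra$ be the Gibbs average with weights $we^{Y+V_N(\tau)}$. Then any subsequence of $\NN$ has a further subsequence along which, for almost every $x$, all limit points of the law of $(R(\tau^\ell,\tau^{\ell'}))_{\ell,\ell'\ge1}$ under $\E\la\cdot\ra$ satisfy \eqref{eqGG}.
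\end{lem}

\begin{proof}
Fix $p$ and let $b=2^{-p}N^{1/3}$. View the log-partition function as a convex function $\varphi(s)$ of the coefficient $s=bx_p$ of $g_p$, for $s\in[0,3b]$, and let $\bar\varphi=\E\varphi$. Integration by parts gives
\[
\bar\varphi'(s)=\E\la g_p\ra=s\bigl(1-\E\la(R_{1,2}/\rho)^p\ra\bigr)\in[0,2s].
\]
Hence the average of $\bar\varphi''=\E\la(g_p-\la g_p\ra)^2\ra$ over $[b,2b]$ is at most $4$. By convexity and (G1), for $s\in[b,2b]$ and $0<u\le b$,
\[
\E\bigl|\la g_p\ra-\E\la g_p\ra\bigr|=\E|\varphi'(s)-\bar\varphi'(s)|\le\bar\varphi'(s+u)-\bar\varphi'(s-u)+O(\sqrt N)/u.
\]
The average of the right side over $[b,2b]$ is at most $12u+O(\sqrt N)/u$. Taking $u=N^{1/4}$, we get $\E_x\E\la|g_p-\E\la g_p\ra|\ra=O(N^{1/4})$.

Let $F$ be a monomial in the overlaps of $n$ replicas. By integration by parts, $\E\la F\cdot(g_p(\tau^1)-\E\la g_p\ra)\ra$ equals $s\rho^{-p}$ times the right side of \eqref{eqGG} minus the left side, both computed under $\E\la\cdot\ra$. This difference is therefore $O(N^{-1/12})$ in $L^1(dx)$. There are countably many choices of $(n,p,F)$, so along a subsequence all the differences tend to zero for almost every $x$. Since the overlaps are bounded, \eqref{eqGG} for monomials implies \eqref{eqGG} for all $F$.
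\end{proof}

\subsection{Proof of the upper bound of Proposition \ref{propParisi}}
Fix $\zeta\in\DD$, take $z$ with $N$ coordinates, and consider Guerra's interpolation
\[
\varphi(t)=\frac1N\E_x\E\log\sum_{\alpha}\sum_{\tau\in\tS_N}v_\alpha\exp\Bigl(\sqrt t\bigl(X_N(\tau)+\sqrt Ny(\alpha)\bigr)+\sqrt{1-t}\,z(\alpha)\cdot\tau+V_N(\tau)\Bigr).
\]
Then $\varphi(1)-\varphi(0)=F_N-\PP_N(\zeta)+o(1)$. Write $R=R(\tau^1,\tau^2)$ and $Q=Q(\alpha^1,\alpha^2)$. Both self-overlaps are equal to $\rho$, so the diagonal terms cancel in the integration by parts, and
\[
\varphi'(t)=-\frac12\E_x\E\bigl\la f(R)-f(Q)-f'(Q)(R-Q)\bigr\ra_t\le C\,\E_x\E\la\max(-R,0)\ra_t.
\]
The inequality holds because $f$ is convex on $[0,\rho]$ and $|f'|\le C$ on $[-\rho,\rho]$. For fixed $t$, and conditionally on the weights $(v_\alpha)$, Lemma \ref{lemPert} and the positivity in Theorem \ref{thmGG} show that the right side tends to zero. By bounded convergence and Lemma \ref{lemEns}, $\limsup_NF_N\le\TAP(\mu_a,\zeta)$. It remains to take the infimum over $\zeta\in\DD$.\qed

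\subsection{Proof of the lower bound of Proposition \ref{propParisi}}
Fix $M$ and let $Z_N=\sum_{\tS_N}e^{X_N+V_N}$. By telescoping,
\begin{equation}\label{eqTel}
\liminf_{N\to\infty}F_N\ge\frac1M\liminf_{N\to\infty}\E_x\bigl(\E\log Z_{N+M}-\E\log Z_N\bigr).
\end{equation}
Let $X'_N$ be the centered Gaussian process on $\tS_N$ with covariance $k(R)=(N+M)f(NR/(N+M))$, where $R=R(\tau,\tau')$. Let $G_{N,x}$ be the Gibbs measure of $X_N'+V_N$ on $\tS_N$, with the kernel $Q=R$. For $\epsilon,\epsilon'\in\tS_M$, Taylor's formula gives, uniformly,
\begin{align*}
(N+M)f\Bigl(\frac{NR+\epsilon\cdot\epsilon'}{N+M}\Bigr)&=k(R)+f'(R)\,\epsilon\cdot\epsilon'+O(1/N),\\
Nf(R)&=k(R)+M\theta(R)+O(1/N).
\end{align*}
Also, the covariances of $V_{N+M}(\tau,\epsilon)$ and $V_N(\tau)$ differ by $O(N^{-1/3})$, uniformly in $x$. Restrict the sum in $Z_{N+M}$ to $\tS_N\times\tS_M$. By (G2), at a cost of $o(1)$, we may replace the exponent in $Z_{N+M}$ by $X_N'(\tau)+V_N(\tau)+z(\tau)\cdot\epsilon$, and the exponent in $Z_N$ by $X_N'(\tau)+V_N(\tau)+\sqrt My(\tau)$. Thus \eqref{eqTel} becomes
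\[
\liminf_{N\to\infty}F_N\ge\liminf_{N\to\infty}\E_x\PP_M(G_{N,x}).
\]
Choose a subsequence that attains the lower limit on the right, and refine it using Lemma \ref{lemPert}. For almost every $x$, Theorem \ref{thmGG} and the continuity of $\PP_M$ show that every limit point of $\PP_M(G_{N,x})$ along this subsequence is at least $\inf_{\zeta\in\DD}\PP_M(\zeta)$. By Fatou's lemma, $\liminf_NF_N\ge\inf_{\zeta\in\DD}\PP_M(\zeta)$. By Lemma \ref{lemEns}, the right side tends to $\TAP(\mu_a)$ as $M\to\infty$.\qed

\section{Analytical results}\label{secAn}

\subsection{Basic facts about $\Phi_\zeta$}
When $\zeta$ has finite support, \eqref{eqPDE} is solved in any dimension by the Cole-Hopf transformation: if $\zeta(\cdot)$ is equal to $b$ on $[t,t')$, then
\begin{equation}\label{eqCH}
\Phi(t,x)=\frac1b\log\E\exp b\,\Phi\bigl(t',x+\sqrt{\xi'(t')-\xi'(t)}\,g\bigr),
\end{equation}
where $g$ is a standard Gaussian vector, and the right side is a plain expectation if $b=0$. This recursion is monotone in the terminal condition and preserves uniform bounds on the first partial derivatives.

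It is classical that $\Phi_\zeta$ is even in $x$, that $|\partial_x\Phi_\zeta|\le1$ and $0\le\partial_{xx}\Phi_\zeta\le1$, and that $\|\Phi_\zeta-\Phi_{\zeta'}\|_\infty\le Cd_1(\zeta,\zeta')$; see \cite{Guerra,AC,JT}. In particular, $|\partial_t\Phi_\zeta|\le\xi''(1)$, and the infimum defining $\TAP(\mu)$ can be restricted to $\zeta$ with finite support. Since $\TAP(\mu_a,\zeta)$ depends only on the function $\zeta(\cdot)$ on $[q,1]$, for $\mu=\mu_a$ it can be restricted further to $\DD$. This is the last claim of Lemma \ref{lemEns}.

Let $\zeta$ have finite support and let $q\in[0,1]$. As in \cite{AC,JT}, consider the diffusion
\begin{equation}\label{eqSDE}
dY_t=\xi''(t)\zeta(t)\partial_x\Phi_\zeta(t,Y_t)\,dt+\sqrt{\xi''(t)}\,dW_t,\qquad t\in[q,1],\qquad Y_q=x.
\end{equation}
Differentiating \eqref{eqPDE} and using It\^o's formula, we see that $\partial_x\Phi_\zeta(t,Y_t)$ is a martingale, so $\partial_x\Phi_\zeta(q,x)=\E\tanh Y_1$. The drift and the noise in \eqref{eqSDE} have total size and total variance at most $\xi'(1)$. Hence
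\begin{equation}\label{eqTail}
0\le1-\partial_x\Phi_\zeta(q,x)\le2\E e^{-2Y_1}\le Ce^{-2x}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemCont}]
Let $\zeta$ have finite support and let $A\ge1$. By \eqref{eqTail} and symmetry, restricting the infimum in $\Lambda_\zeta(q,a)$ to $|x|\le A$ changes it by at most $Ce^{-2A}$, for all $a\in[-1,1]$. The restricted infimum is $A$-Lipschitz in $a$ and $\xi''(1)$-Lipschitz in $q$. The second moments of $\mu$ and $\mu'$ differ by at most $2d_1(\mu,\mu')$, so
\[
|\TAP(\mu,\zeta)-\TAP(\mu',\zeta)|\le CA\,d_1(\mu,\mu')+Ce^{-2A}.
\]
This bound is uniform in $\zeta$, and $A$ is arbitrary.
\end{proof}

\subsection{Proof of Lemma \ref{lemEns}}
Let $\Psi$ and $\tilde\Psi$ solve \eqref{eqPDE} on $[q,1]\times\R^M$ with the terminal conditions $\log\sum_{\sigma\in S_M}e^{\sigma\cdot x}$ and $\log\sum_{\epsilon\in\tS_M}e^{\epsilon\cdot x}$. The basic property of the cascades \cite[Theorem 2.9]{PanBook} is that each term in \eqref{eqPM} is computed by the recursion \eqref{eqCH}, with the variance increments of the corresponding Gaussian process. This gives
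\[
\PP_M(\zeta)=\frac1M\tilde\Psi(q,0)-\frac12\int_q^1(s-q)\xi''(s)\zeta(s)\,ds.
\]
If $h\in\R^M$ is constant on blocks, then $\Psi(t,x+h)=\Psi(t,x)+h\cdot\bar m$. In particular, $\bar m\cdot\nabla\Psi=\|\bar m\|^2=Mq$, and substitution into \eqref{eqPDE} shows that
\[
\tilde\Psi(t,x)=\Psi(t,x)-\bar m\cdot x-\frac{Mq}2\int_t^1\xi''(s)\zeta(s)\,ds.
\]
Since $|\bar m_i|<1$, by \eqref{eqTail} and symmetry we can choose $h$, constant on blocks, with $\partial_x\Phi_\zeta(q,h_i)=\bar m_i$ for all $i$. By convexity, $\Lambda_\zeta(q,\bar m_i)=\Phi_\zeta(q,h_i)-\bar m_ih_i$. If we set $D(t,x)=\Psi(t,x)-\sum_{i\le M}\Phi_\zeta(t,x_i)$, the identities above combine into
\[
D(q,h)=M\bigl(\PP_M(\zeta)-\TAP(\mu_a,\zeta)\bigr).
\]
The sum $\sum_i\Phi_\zeta(t,x_i)$ solves \eqref{eqPDE} with the terminal condition $\log\sum_{\sigma\in\Sigma_M}e^{\sigma\cdot x}$. Hence $D\le0$, which proves the first inequality of the lemma. Also, $\|\nabla D\|^2\le4M$.

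For the second inequality, let $Y_t\in\R^M$ have independent coordinates solving \eqref{eqSDE} with $Y_q=h$. Subtracting the two PDEs and applying It\^o's formula,
\[
dD(t,Y_t)=-\tfrac12\xi''(t)\zeta(t)\|\nabla D\|^2\,dt+\sqrt{\xi''(t)}\,\nabla D\cdot dW_t.
\]
The drift is nonpositive, and the martingale part has quadratic variation at most $4M\xi'(1)$. Since $D\le0$, for $\eta\in(0,1]$ we get
\[
\E e^{D(1,Y_1)}\le\E e^{\eta D(1,Y_1)}\le\exp\bigl(\eta D(q,h)+2\eta^2M\xi'(1)\bigr).
\]
On the other hand, the coordinates of $Y_1$ are independent and $\E\tanh Y_{1,i}=\bar m_i$, so
\[
\E e^{D(1,Y_1)}=\E\sum_{\sigma\in S_M}\prod_{i\le M}\frac{1+\sigma_i\tanh Y_{1,i}}2=\sum_{\sigma\in S_M}\prod_{i\le M}\frac{1+\sigma_i\bar m_i}2\ge(L+1)^{-K}.
\]
Indeed, the last sum is the probability that $K$ independent binomial variables with $L$ trials are all equal to their means, and an integer mean of a binomial distribution is its mode. Thus $D(q,h)\ge-2\eta M\xi'(1)-\eta^{-1}K\log(L+1)$, and the choice $\eta=L^{-1/2}$ completes the proof.\qed

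\end{document}
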